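# A short proof that win-lose games need patience $n^{n/2}/2^{n(1+o(1))}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hansen, Ibsen-Jensen, Podolskii and Tsigaridas constructed, for $n$ a power of two, a fully explicit $n\times n$ win-lose game whose optimal strategy uses a positive probability of at most $2^{n(1+o(1))}/n^{n/2}$. We give a short, self-contained proof of their theorem. Our matrix is given by a closed formula. After Möbius inversion, its linear system becomes a recurrence with nonnegative coefficients, which shows both that the inverse is nonnegative and that it is large. The construction works in every dimension $n\ge5$ and forces small probabilities on both players.

## 1. Introduction

In the matrix game $A$, the row player chooses a probability vector $p$ to maximize $p^{\mathsf T}Aq$, and the column player chooses a probability vector $q$ to minimize it. The game is *win-lose* if its entries lie in $\{0,1\}$. We use entries $\pm1$ instead. This is equivalent, because the map $a\mapsto(a+1)/2$ on payoffs preserves optimal strategies.

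The *patience* of a probability vector is the reciprocal of its smallest positive entry. Let $\tau_{\rm wl}(n)$ be the maximum, over $n\times n$ win-lose games, of the least patience of an optimal row strategy. A family of matrices is *fully explicit* if an entry can be computed from $n$ and its two indices in time polynomial in $\log n$. All logarithms are to base 2.

### Previous results

The following is the main theorem of Hansen, Ibsen-Jensen, Podolskii and Tsigaridas [3, Theorem 4].

**Theorem 1.** *For $n$ a power of two, $\tau_{\rm wl}(n)\ge n^{n/2}/2^{n(1+o(1))}$, and a fully explicit family of games witnesses this bound.*

This nearly matches their upper bound $\tau_{\rm wl}(n)\le (n+2)^{(n+2)/2}/2^{n+1}$. For general $n$ they also give non-explicit games in which both players need large patience. The bound is $n^{n/2}/2^{n(2+o(1))}$ if draws are allowed, and $n^{n/4}/2^{n(5/4+o(1))}$ for win-lose games [3, Theorem 2 and Corollary 3].

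The proof in [3] is the only earlier proof of Theorem 1 that I know. It starts from the ill-conditioned matrices of Alon and Vũ [1], which build on Håstad's threshold functions with large weights [4]. It orders the subsets of $\{1,\dots,\log n\}$ by a special recursion, and then finds the signs of the inverse through a long case analysis of recurrences with mixed signs.

Related work does not replace that analysis. Buchin, Matoušek, Moser and Pálvölgyi [2] use the Alon–Vũ matrix as a black box. Orzech and Rinard [5] construct explicit win-lose games whose optimal strategies have common denominator only $2^{\Theta(n)}$.

### What is new

We prove the following stronger statement from first principles. Let $S(n)$ be the total number of ones in the binary expansions of $0,1,\dots,n-1$. Put
$$
m=\lceil\log n\rceil,\qquad E(n)=S(n)-n-3m-8(3/2)^m .
$$

**Theorem 2.** *For every $n\ge5$ there is an invertible $n\times n$ matrix $B$ with entries $\pm1$ such that:*

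1. *each entry of $B$ can be computed with $O(\log n)$ bit operations;*
2. *$B^{-1}$ is nonnegative and has an entry that is at least $2^{E(n)+m}$;*
3. *in the game $B$, each player has a unique optimal strategy, and both strategies have patience at least $2^{E(n)}$.*

If $n=2^m$, then $S(n)=mn/2$ and $(3/2)^m\le n^{0.585}$. Hence
$$
E(n)=\tfrac n2\log n-n-O(n^{0.585}),
$$
and Theorem 1 follows. For arbitrary $n$ we obtain patience $n^{n/2}/2^{n(3/2+o(1))}$ for both players (Section 4). This improves both non-explicit bounds quoted above, and it does so with fully explicit win-lose games.

The simplification comes from a change of basis. We expand the rows in signed monomials, whereas [1, 3, 4] use Fourier characters. Our rows are chosen so that the resulting recurrence has no cancellation. One extra row and column take care of the constant term, whose sign varies. Subsets are taken in ordinary binary order, which makes explicitness immediate.

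Two ideas are borrowed. From Håstad [4] and Alon–Vũ [1] we take the idea of splicing the characters of two consecutive sets into one row, so that a set of size $k$ contributes a growth factor of about $2^{k-1}$. From [3] we take the plan of deducing patience from a nonnegative inverse. No result of these papers is used in the proof.

## 2. The matrix

Identify each nonnegative integer with the set of positions of its binary ones. Thus $0$ is the empty set, $|i|$ is the number of ones in $i$, and $i\cap j$ is the bitwise AND. Let
$$
N=n-2,\qquad \Omega=\{0,1,\dots,N\}.
$$
Since $s\subseteq i$ implies $s\le i$, the family $\Omega$ is closed under taking subsets.

For $i\ge1$ define a predecessor that skips the powers of two:
$$
i'=\begin{cases} i-2&\text{if } i-1\in\{1,2,4,8,\dots\},\\ i-1&\text{otherwise.}\end{cases}
$$
Then
$$
|i\setminus i'|=1. \tag{1}
$$
Indeed, subtracting 1 clears only the lowest one of $i$, and passing from $2^a+1$ to $2^a-1$ clears only the highest one.

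Write $\chi_i(u)=(-1)^{|i\cap u|}$, and let $*$ be one extra index. Define functions $\Omega\to\{\pm1\}$ by $f_*=-1$, $f_0=1$ and
$$
f_i(u)=\begin{cases}\chi_i(u)&\text{if } i\cap i'\subseteq u,\\ -\chi_{i'}(u)&\text{otherwise}\end{cases}
\qquad(1\le i\le N).
$$
The rows and columns of $B$ are indexed by the $n$ elements of $\{*\}\cup\Omega$, and
$$
B_{i,u}=(-1)^{|u|}f_i(u)\quad(u\in\Omega),\qquad
B_{i,*}=\begin{cases}1&\text{if } i\in\{*,0\},\\-1&\text{otherwise.}\end{cases}
$$

Encode $*$ as $n-1$. Computing an entry then takes a constant number of comparisons, subtractions, bitwise operations and parity computations on $m$-bit integers. This proves part 1 of Theorem 2.

## 3. Proof of parts 2 and 3

### Step 1. Expanding the rows

Define the signed monomials
$$
\phi_s(u)=\begin{cases}(-1)^{|s|}&\text{if } s\subseteq u,\\0&\text{otherwise.}\end{cases}
$$
For disjoint $s$ and $t$ we have $\phi_s\phi_t=\phi_{s\cup t}$. Expanding $(1-2)^{|i\cap u|}$ gives $\chi_i=\sum_{s\subseteq i}2^{|s|}\phi_s$.

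Fix $1\le i\le N$ and put $P=i\cap i'$. The function $\phi_P$ agrees with $\chi_P$ where $P\subseteq u$ and vanishes elsewhere. Therefore
$$
f_i=\phi_P\,\chi_{i\setminus P}+\phi_P\,\chi_{i'\setminus P}-\chi_{i'} .
$$
By (1), the first term equals $\phi_P+2\phi_i$. Expanding the other two terms gives
$$
f_i=2\phi_i-\sum_{s\subseteq i'}c_{i,s}\,\phi_s,
\qquad
c_{i,s}=\begin{cases}
2^{|s|}&\text{if } P\not\subseteq s,\\
2^{|s|}-2^{|s|-|P|}&\text{if } P\subsetneq s,\\
2^{|s|}-2&\text{if } P=s.
\end{cases} \tag{2}
$$
In particular, $c_{i,0}=\pm1$, and $c_{i,s}\ge0$ for every $s\ne0$.

### Step 2. The inverse is nonnegative

Let $y$ be any real vector and let $b=By$. For $s\in\Omega$ put
$$
g_s=\sum_{w\in\Omega}(-1)^{|w|}\phi_s(w)\,y_w=\sum_{w\in\Omega,\ w\supseteq s}(-1)^{|w|-|s|}y_w .
$$
The sum $\sum_{s:\,u\subseteq s\subseteq w}(-1)^{|w|-|s|}$ is $1$ if $u=w$ and $0$ otherwise. As $\Omega$ is closed under subsets, this gives the Möbius inversion formula
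$$
y_u=\sum_{s\in\Omega,\ s\supseteq u}g_s\qquad(u\in\Omega). \tag{3}
$$
Rows $0$ and $*$ of the system $By=b$ read
$$
y_*+g_0=b_0,\qquad y_*-g_0=b_*. \tag{4}
$$
By (2), the remaining rows read
$$
2g_i=b_i+\bigl(y_*+c_{i,0}\,g_0\bigr)+\sum_{0\ne s\subseteq i'}c_{i,s}\,g_s\qquad(1\le i\le N). \tag{5}
$$
By (4), the expression in parentheses is either $b_0$ or $b_*$. Every index $s$ in the sum satisfies $1\le s<i$. So (5) expresses $g_i$ as a nonnegative combination of the entries of $b$ and of $g_1,\dots,g_{i-1}$.

Now suppose that $b\ge0$. By induction, $g_1,\dots,g_N\ge0$. Equation (4) gives $2y_*=b_0+b_*\ge0$ and $2g_0=b_0-b_*$. Since $c_{1,0}=-1$, equation (5) gives $2g_1=b_1+b_*$, and hence $g_0+g_1\ge0$. In (3), the term $g_0$ occurs only for $u=0$, where $g_1$ occurs too. We conclude that
$$
By\ge0\quad\Longrightarrow\quad y\ge0 .
$$
If $By=0$, applying this to $y$ and to $-y$ gives $y=0$. So $B$ is invertible. Taking $b$ to be each unit vector $e_j$ shows that $C:=B^{-1}$ is nonnegative.

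The same equations show that $C$ has a small row and a small column.

* **Row $*$ of $C$ has sum $1$**, because $y_*=(b_0+b_*)/2$.
* **Column $N$ of $C$ has sum at most $n/2$.** For $b=e_N$, equations (4) and (5) give $y_*=g_0=\dots=g_{N-1}=0$ and $g_N=1/2$. By (3), every $y_u$ is then $0$ or $1/2$.

### Step 3. The inverse has a large entry

Take $b=e_3$. Then $g_0=0$, all $g_s$ are nonnegative, and $g_3\ge1/2$. Let
$$
K=\{i\in\Omega:|i|\ge2\}=\{3,5,6,7,9,\dots\}\cap\Omega,\qquad k=\max K .
$$
For $i\in K\setminus\{3\}$, the preceding element of $K$ is $i'$. Keeping only the term $s=i'$ in (5) gives
$$
g_i\ \ge\ \tfrac12c_{i,i'}\,g_{i'}\ =\ 2^{|i'|-1}(1-\varepsilon_i)\,g_{i'} .
$$
Here, by (2) and $|P|=|i|-1$, either $\varepsilon_i=2^{1-|i|}$ (if $P\ne i'$) or $\varepsilon_i=2^{1-|i'|}=2^{2-|i|}$ (if $P=i'$). In both cases $\varepsilon_i\le2^{2-|i|}$, and $\varepsilon_i\le1/2$ because $i,i'\in K$. By convexity, $1-\varepsilon\ge2^{-2\varepsilon}$ on $[0,1/2]$. Hence
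$$
\log g_i\ \ge\ \log g_{i'}+(|i'|-1)-8\cdot2^{-|i|}. \tag{6}
$$

Sum (6) over $i\in K\setminus\{3\}$. The error terms total at most
$$
8\sum_{0\le i<2^m}2^{-|i|}=8(3/2)^m .
$$
The main terms total
$$
\sum_{j\in K\setminus\{k\}}(|j|-1)\ \ge\ \sum_{j=0}^{n-1}(|j|-1)-2(m-1)\ =\ S(n)-n-2m+2 .
$$
The inequality holds because, among the added indices, only $j=k$ and $j=n-1$ can contribute a positive amount, and each contributes at most $m-1$. Finally, $\log g_3\ge-1$, and (3) gives $C_{0,3}=y_0\ge g_k$. Therefore
$$
\log C_{0,3}\ \ge\ S(n)-n-2m-8(3/2)^m\ =\ E(n)+m .
$$
This proves part 2.

### Step 4. The game

Let $\mathbf 1$ be the all-ones vector, and put
$$
W=\mathbf 1^{\mathsf T}C\mathbf 1\ \ge\ 2^{E(n)+m},\qquad p^{\mathsf T}=\mathbf 1^{\mathsf T}C/W,\qquad q=C\mathbf 1/W .
$$
Since $C$ is nonnegative and has no zero row or column, $p$ and $q$ are strictly positive probability vectors. They satisfy $p^{\mathsf T}B=\mathbf 1^{\mathsf T}/W$ and $Bq=\mathbf 1/W$. So both are optimal, and the value of the game is $1/W$.

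Any optimal row strategy $x$ satisfies $x^{\mathsf T}B\ge\mathbf 1^{\mathsf T}/W$ and $x^{\mathsf T}Bq=1/W$. Since $q>0$, this forces $x^{\mathsf T}B=\mathbf 1^{\mathsf T}/W$, and so $x=p$. The symmetric argument shows that $q$ is the only optimal column strategy.

The small row and column from Step 2 now give
$$
0<q_*=\frac1W\le2^{-E(n)},\qquad 0<p_N\le\frac{n}{2W}\le2^{-E(n)} .
$$
This proves part 3, and completes the proofs of Theorems 2 and 1. ∎

## 4. Arbitrary dimensions and an example

This section is not needed for Theorem 1.

**Corollary 3.** *For all $n\ge5$ there is a fully explicit $n\times n$ win-lose game in which both players need patience at least $n^{n/2}/2^{3n/2+O(n^{0.585})}$ to play optimally.*

*Proof.* Along $0,1,\dots,n-1$, bit $a$ runs through alternating blocks of $2^a$ zeros and $2^a$ ones. It therefore equals one at least $(n-2^a)/2$ times. Summing over $0\le a<m$ gives $S(n)\ge(mn-2^m)/2$.

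Write $m=\log n+\theta$ with $0\le\theta<1$. Then $2^m=n2^\theta\le n(1+\theta)$, so $S(n)\ge\frac n2\log n-\frac n2$. Now apply Theorem 2. ∎

**Example.** For $n=8$, with indices in the order $*,0,1,\dots,6$ and with $\pm$ standing for $\pm1$,
$$
B=\begin{pmatrix}
+&-&+&+&-&+&-&-\\
+&+&-&-&+&-&+&+\\
-&+&+&-&-&-&-&+\\
-&+&-&+&-&-&+&-\\
-&-&+&+&+&+&-&-\\
-&+&-&-&+&+&-&-\\
-&-&+&-&-&+&+&+\\
-&-&-&+&+&+&-&+
\end{pmatrix},
\qquad
B^{-1}=\frac12\begin{pmatrix}
1&1&0&0&0&0&0&0\\
5&7&2&3&3&1&2&1\\
2&3&1&1&2&0&1&0\\
3&4&1&2&2&0&1&1\\
0&1&0&0&1&0&0&0\\
4&5&1&2&2&1&2&1\\
1&2&0&1&1&0&1&0\\
2&3&1&1&1&0&1&1
\end{pmatrix}.
$$
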